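\documentclass[a4paper,abstract=true]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsthm,amssymb,amsmath}

\newtheorem{ctr}{}[section]
\newtheorem{theorem}[ctr]{Theorem}
\newtheorem{corollary}[ctr]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[ctr]{Remark}
\newtheorem{question}[ctr]{Question}

\DeclareMathOperator{\wcop}{wCop}

\title{A short proof that thick ends force infinite weak cop number
in transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lehner proved that a locally finite, vertex transitive graph with a thick end
has infinite weak cop number. We derive this theorem directly from the
definition of a thick end and the pigeonhole principle. The recursive
construction of annuli in the original proof is not needed: the robber wins
using finitely many routes, all fixed before play begins.
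\end{abstract}

\section{Introduction}

In the game of Cops and Robber, a team of cops chases a robber along the edges
of a graph. The two sides move alternately and in full view of each other, and
the cop number is the size of the smallest team that can force a capture; see
\cite{BN} for background.

Lee, Mart\'inez-Pedroza, and Rodr\'iguez-Quinche \cite{LMR} adapted this game
to the large-scale geometry of infinite graphs. Their \emph{weak game} is
played by $k \geq 1$ cops and one robber on a graph $G$ with a fixed root
vertex $v_0$. The cops announce a speed $s_c$ and a capture radius $\rho$, and
the robber answers with a speed $s_r$ and a reach $R$; all four are
non-negative integers. The cops then take their positions, followed by the
robber. In each later round, every cop travels a distance of at most $s_c$,
after which the robber follows a (possibly trivial) path of length at most
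$s_r$. The robber is caught on being within distance $\rho$ of a cop, even in
the middle of such a path, and wins by never being caught and being within
distance $R$ of $v_0$ in infinitely many rounds. The \emph{weak cop number}
$\wcop(G)$ is the least $k$ for which the cops can prevent this, or $\infty$ if
there is no such $k$.

This parameter is a quasi-isometry invariant \cite{LMR}, and a connected graph
has weak cop number $1$ precisely when it is quasi-isometric to a tree
\cite{AK,EGG}. The following is part of \cite[Question L]{LMR}.

\begin{question}
    \label{qu:main}
    Can a connected, locally finite, vertex transitive graph have a weak cop
    number other than $1$ and $\infty$?
\end{question}

Such values were excluded for one-ended non-amenable graphs in \cite{LMR}, and
for Cayley graphs of finitely presented groups by Esperet, Gahlawat, and
Giocanti \cite{EGG}, using asymptotic minors. Lehner \cite{Lehner} answered
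Question~\ref{qu:main} in the negative by proving Theorem~\ref{thm:main} below.

We give a simpler proof of that theorem. From \cite{Lehner} we keep the idea
that the robber should wait at the start of a ray which is far from all cops,
and the count which shows that such a ray exists. The difference lies in how
the robber gets from one ray to the next. Lehner recursively constructs
concentric annuli, each wide enough to connect all relevant rays at once, shows
by a separate count that one annulus is unguarded, and bounds the length of the
robber's path by the size of a ball. Our observation is that a single move
involves only two rays, so the connections used for different pairs of rays may
overlap arbitrarily. For one pair, disjoint connections are exactly what the
definition of an end provides. Thus nothing has to be constructed, and since
the same finitely many connections serve for the whole game, no length has to
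be estimated either.

The resulting configuration, disjoint paths that are pairwise joined by many
disjoint paths, appears for finite graphs in work of Reed and Wood
\cite[Lemma 3.2]{RW}. Letting a fast robber take an unguarded one among many
disjoint paths is also a familiar device; see for instance \cite{Mehrabian}.
The proof of Theorem~\ref{thm:main} uses no result from these or any other
papers.

\section{Notation}

Throughout, graphs are locally finite, and \emph{disjoint} means vertex
disjoint. A \emph{ray} is a one-way infinite path. Two rays are
\emph{equivalent} if infinitely many disjoint paths join them, and the
equivalence classes are the \emph{ends} of the graph. An end is \emph{thick} if
it contains $n$ disjoint rays for every $n \in \mathbb N$.

We write $d$ for the graph distance. A graph is \emph{vertex transitive} if
every vertex can be mapped to every other by an automorphism. In that case, the
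number of vertices within distance $r$ of a vertex is the same for all
vertices, and we denote it by $b(r)$. Moreover, all components are isomorphic,
so if there is a thick end, then there is one in the component of the root.

\section{Results}

\begin{theorem}[Lehner \cite{Lehner}]
    \label{thm:main}
    Every vertex transitive graph $G$ with a thick end satisfies
    $\wcop(G)=\infty$.
\end{theorem}

\begin{proof}
    Suppose that $k$ cops have announced $s_c$ and $\rho$, and put
    $n = k \cdot b(s_c+\rho)+1$. Call a path or ray \emph{safe} if none of its
    vertices is currently within distance $s_c+\rho$ of a cop. Fewer than $n$
    vertices are that close to a cop, so at all times
    \begin{equation}
        \label{eq:safe}
        \text{among any $n$ disjoint paths or rays, at least one is safe.}
        \tag{$*$}
    \end{equation}

    Take disjoint equivalent rays $P_1,\dots,P_n$ in the component of $v_0$,
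    with first vertices $v_1,\dots,v_n$. For each pair $i \neq j$, fix $n$
    disjoint paths from $P_i$ to $P_j$. For each such path $Q$, fix a
    $v_i$--$v_j$-path in $P_i \cup Q \cup P_j$, called the \emph{route} of $Q$.
    The robber chooses $s_r$ to be the largest length of these finitely many
    routes, and $R = \max_i d(v_0,v_i)$.

    The robber wins by ending every turn at some $v_i$ for which $P_i$ is safe.
    By \eqref{eq:safe}, this is possible initially. Suppose that the robber is
    at such a vertex $v_i$, and that the cops move. Each of them travels a
    distance of at most $s_c$, so $P_i$ is still at distance greater than
    $\rho$ from all of them. By \eqref{eq:safe}, some $P_j$ is now safe. If
    $j=i$, the robber stays put. Otherwise, by \eqref{eq:safe} again, one of
    the $n$ fixed paths $Q$ from $P_i$ to $P_j$ is safe. Then no cop is within
    distance $\rho$ of $P_i \cup Q \cup P_j$, and the robber follows the route
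    of $Q$ to $v_j$ without being caught.
\end{proof}

\begin{remark}
    Only an upper bound $b(r)$ on the sizes of balls is needed, so the proof,
    like the one in \cite{Lehner}, covers all connected graphs of bounded
    degree with a thick end.

    It also works unchanged if the $P_i$ are finite: all that it requires, for
    each $n$, is a set of $n$ disjoint paths any two of which are joined by $n$
    disjoint paths. A finite graph of treewidth at least $n^2-1$ has a bramble
    of order at least $n^2$ \cite{ST}, and therefore contains such a set of
    paths \cite[Lemma 3.2]{RW}. Hence a connected graph of bounded degree has
    infinite weak cop number whenever its finite subgraphs have unbounded
    treewidth, even if it has no thick end.
\end{remark}

For completeness, we recall how Theorem~\ref{thm:main} settles
Question~\ref{qu:main}.

\begin{corollary}[Lehner \cite{Lehner}]
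    The weak cop number of a connected, vertex transitive graph is either $1$
    or $\infty$.
\end{corollary}

\begin{proof}
    By Theorem~\ref{thm:main}, we may assume that no end is thick. A connected,
    locally finite, vertex transitive graph without thick ends is
    quasi-isometric to a tree \cite[Theorem 5.5]{KM}, and every connected graph
    quasi-isometric to a tree has weak cop number~$1$ \cite{AK,EGG}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AK}
R.~Appenzeller and K.~Klinge.
\newblock Cops and robbers for hyperbolic and virtually free groups.
\newblock arXiv:2502.04540, 2025.

\bibitem{BN}
A.~Bonato and R.~J. Nowakowski.
\newblock \emph{The Game of Cops and Robbers on Graphs}.
\newblock American Mathematical Society, 2011.

\bibitem{EGG}
L.~Esperet, H.~Gahlawat, and U.~Giocanti.
\newblock Coarse cops and robber in graphs and groups.
\newblock arXiv:2502.15571, 2025.

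\bibitem{KM}
B.~Kr\"on and R.~G. M\"oller.
\newblock Quasi-isometries between graphs and trees.
\newblock \emph{J. Combin. Theory Ser. B}, 98:994--1013, 2008.

\bibitem{LMR}
J.~Lee, E.~Mart\'inez-Pedroza, and J.~F. Rodr\'iguez-Quinche.
\newblock Coarse geometry of the cops and robber game.
\newblock \emph{Discrete Math.}, 346, 2023. arXiv:2207.06463.

\bibitem{Lehner}
F.~Lehner.
\newblock On weak cop numbers of transitive graphs.
\newblock arXiv:2502.19724, 2025.

\bibitem{Mehrabian}
A.~Mehrabian.
\newblock Cops and robber game with a fast robber on interval, chordal, and
planar graphs.
\newblock arXiv:1008.4210, 2010.

\bibitem{RW}
B.~A. Reed and D.~R. Wood.
\newblock Polynomial treewidth forces a large grid-like-minor.
\newblock \emph{European J. Combin.}, 33:374--379, 2012. arXiv:0809.0724.

\bibitem{ST}
P.~D. Seymour and R.~Thomas.
\newblock Graph searching and a min-max theorem for tree-width.
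\newblock \emph{J. Combin. Theory Ser. B}, 58:22--33, 1993.

\end{thebibliography}

\end{document}
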